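\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newtheorem{rk}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Tonelli Hamiltonians without conjugate points need not be integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper is about the dynamics of Tonelli Hamiltonians without conjugate points on the cotangent bundle of the torus. Such a Hamiltonian always preserves a continuous foliation by Lagrangian tori, and it was an open problem whether it has to be integrable.

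Our main theorem gives a negative answer. In every dimension $d\geq 2$, we construct a Tonelli Hamiltonian without conjugate points such that one of the invariant tori contains a wandering domain. It is of class $C^2$, as in the definition of a Tonelli Hamiltonian, and it is smooth outside a single torus. It yields a twist map that is foliated by invariant curves, one of which carries a Denjoy counterexample. We then prove a result in the opposite direction for smooth Hamiltonians, again in every dimension: if the invariant foliation is $C^1$, then it is $C^\infty$.

\subsection*{History and origins of the problem}
Burago and Ivanov \cite{BI} proved that Riemannian tori without conjugate points are flat. This rigidity fails for Finsler metrics and for Tonelli Hamiltonians, because a flat system can be modified by a symplectic change of coordinates (see \cite{Chen}). One may still hope that the dynamics is that of a flat system, a question that goes back to the work of Croke and Kleiner \cite{CK}. The main evidence is the following result of Arcostanzo, Arnaud, Bolle and Zavidovique \cite{AABZ}, which extends a theorem of Heber \cite{Heber}.

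\begin{theorem*}
A Tonelli Hamiltonian on $T^*\T^d$ has no conjugate points if and only if $T^*\T^d$ is continuously foliated by invariant Lipschitz Lagrangian graphs.
\end{theorem*}

This property is called $C^0$-integrability, and \cite{AABZ} asks whether it can hold without $C^1$-integrability. Arnaud, Su and Zavidovique \cite{ASZ} recently proved a dissipative version of this theorem. They recall that the conservative problem is open, and that one does not even know whether the dynamics on each leaf is conjugate to a rotation. For $C^1$ twist maps of the annulus, Arnaud and Zavidovique \cite{AZ} raised the possibility of a Denjoy counterexample on a leaf, and noted that no example was known. Burago and Chen \cite{BC} asked whether every geodesic with irrational direction is dense in a Finsler torus without conjugate points.

Individual invariant curves with Denjoy dynamics were constructed by Herman \cite{Herman}; see \cite{Wang} for recent smooth examples. The difficulty here is to obtain one without destroying any of the other invariant curves.

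On the positive side, Arnaud and Xue \cite{AX} proved that the flow on each leaf is bi-Lipschitz conjugate to a linear flow when the foliation is Lipschitz. When the foliation is $C^1$, they obtained continuous action-angle coordinates.

\subsection*{Setting and main results}
We work on $T^*\T^d=\T^d\times\R^d$, with coordinates $(x,p)$, projection $\pi(x,p)=x$ and symplectic form $\omega=dx\wedge dp$. The flow of a Hamiltonian $H$ is denoted by $(\varphi_s)$. A Hamiltonian is {\sl flat} if it does not depend on $x$.

\begin{theorem}\label{ThMain}
Let $d\geq2$ and let $H_0(x,p)=h(p)$ be a smooth flat Tonelli Hamiltonian. Let $c_0\in\R^d$ be such that $\nu=\nabla h(c_0)$ has $\nu_1\neq 0$ and $\nu_2/\nu_1$ is a quadratic irrational. For every $\varepsilon>0$, there is a Tonelli Hamiltonian $H$ with the following properties.
\begin{enumerate}
\item $\|H-H_0\|_{C^2}<\varepsilon$, $H=H_0$ on $\{|p-c_0|\geq\varepsilon\}$, and $H$ is $C^\infty$ outside $\{p=c_0\}$.
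\item $H$ has no conjugate points.
\item One leaf $\cG$ of the invariant foliation contains a non-empty open subset $W$ such that $\varphi_s(W)\cap W=\emptyset$ for all large $|s|$. In the universal cover, the orbits through $W$ stay at bounded distance from a line of direction $\nu$.
\end{enumerate}
\end{theorem}

The admissible points $c_0$ are dense in $\R^d$. Every point of a linear flow on a torus is recurrent. Hence the flow of $H$ on $\cG$ is not conjugate to a linear flow, even by a homeomorphism and after a change of time. In particular, $H$ has no continuous action-angle coordinates, and by \cite{AX} its foliation is neither $C^1$ nor Lipschitz. This answers the questions of \cite{AABZ} and \cite{ASZ} quoted above. The first part of the following corollary provides the example sought in \cite{AZ}.

\begin{cor}\label{CorMain}\
\begin{enumerate}
\item There is a $C^0$-integrable $C^1$ exact symplectic twist map of $\T\times\R$ whose restriction to one leaf is a Denjoy counterexample.
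\item For every $d\geq2$, there are reversible $C^2$ Finsler metrics on $\T^d$, arbitrarily $C^2$-close to the Euclidean one, that have no conjugate points and have a non-dense geodesic with totally irrational direction. Their geodesic flows are not topologically equivalent to the flow of a flat Finsler metric.
\end{enumerate}
\end{cor}

For the second theorem we need the following notion, taken from \cite{AX}. It is unrelated to the dissipative notion with the same name in \cite{ASZ}.

\begin{definition}\rm
$H$ is {\sl $C^k$-integrable} on an open set $\mathcal U$ if there are an open set $A\subset \R^d$ and a $C^k$ diffeomorphism $(x,c)\mapsto\big(x,p(x,c)\big)$ from $\T^d\times A$ onto $\mathcal U$ such that every $p(\cdot,c)$ is a closed form with cohomology class $c$ and with invariant graph.
\end{definition}

\begin{theorem}\label{ThReg}
Let $H$ be a $C^\infty$ Tonelli Hamiltonian on $T^*\T^d$ that is $C^1$-integrable on $\mathcal U$. Then it is $C^\infty$-integrable on $\mathcal U$.
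\end{theorem}

The Arnol'd-Liouville theorem then applies, so the continuous action-angle coordinates of \cite{AX} can be taken smooth. No smallness or arithmetic condition is assumed.

The low regularity is essential to our construction (see Remark \ref{RkReg}), and Corollary \ref{CorMain} does not answer the Finsler questions of \cite{Chen,BC} for smooth metrics. Theorem \ref{ThReg} reduces the smooth problem to the following question, which this paper does not decide.

\begin{question}
Is every $C^\infty$ Tonelli Hamiltonian without conjugate points on $T^*\T^d$ $C^1$-integrable?
\end{question}

\subsection{Several definitions}
A Hamiltonian is {\sl Tonelli} if it is $C^2$, superlinear in $p$, and $\partial^2_{pp}H$ is positive definite. It has {\sl no conjugate points} if, for every $s\neq0$, the image by $D\varphi_s$ of each vertical space $\ker D\pi$ is transverse to the vertical. A {\sl Denjoy counterexample} is a circle homeomorphism with irrational rotation number that has a wandering interval.

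\subsection{Reminders of weak KAM theory}
We use three standard facts about Tonelli Hamiltonians.
\begin{itemize}
\item[(R1)] An orbit that lies on an invariant Lipschitz Lagrangian graph is minimizing in the universal cover, so it has no conjugate points \cite{Fathi,AABZ}.
\item[(R2)] In the absence of conjugate points, the leaves of the foliation are the Aubry sets \cite{AABZ}. An invariant Lipschitz Lagrangian graph contains the Aubry set of its class \cite{Fathi}, so it is a leaf.
\item[(R3)] The slope $U$ of a smooth invariant Lagrangian graph is bounded in terms of an upper bound for $D^2H$ and a lower bound for $\partial^2_{pp}H$ on this graph.
\end{itemize}
To see (R3), evaluate the Riccati equation $\dot U+UH_{pp}U+UH_{px}+H_{xp}U+H_{xx}=0$ at a point and on a unit eigenvector $\xi$ for which $|\langle U\xi,\xi\rangle|$ is maximal. There $\langle\dot U\xi,\xi\rangle=0$.

\subsection{Structure of the article}
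Section \ref{SModel} describes a local model, which Section \ref{SBox} inserts into a flat Hamiltonian. Theorem \ref{ThMain} is proved in Section \ref{SMain} and Corollary \ref{CorMain} in Section \ref{SCor}. Section \ref{SReg}, which is independent of the others, contains the proof of Theorem \ref{ThReg}.

\section{A local model}\label{SModel}

We want to dilate a beam of parallel free trajectories by a fixed factor and then bring every trajectory back to its unperturbed position, while barely changing $\partial^2_{pp}H$. We use the variables $z=(Y,P)=(y-t\dot y,\dot y)\in\R^{2(d-1)}$, which are constant along the free motion. For fixed $t$, the vertical vectors are then the vectors $(-tu,u)$.

\begin{prop}\label{PModel}
There is $C>0$ such that, for every large integer $m$, there is a smooth function $K(\lambda,t,z)$ on $[0,1]\times\R\times\R^{2(d-1)}$ with the following properties. Here $t\mapsto\Theta_{\lambda,t}$ is the Hamiltonian flow of $K(\lambda,\cdot,\cdot)$, with $\Theta_{\lambda,-2}={\rm id}$.
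\begin{enumerate}
\item $K$ is supported in $\{1\leq|t|\leq2,\ |z|\leq1\}$, it vanishes for $\lambda=0$, and $\|K\|_{C^2}\leq C$.
\item $\Theta_{\lambda,t}={\rm id}$ for $|t|\geq2$.
\item $\Theta_{1,t}(Y,0)=(32\,Y,0)$ for $|t|\leq1$ and $|Y|\leq4^{-m}$.
\item $|\partial^2_{zz}K(\lambda,t,z)\,(-tu,u)|\leq C|u|/m$ for every $u\in\R^{d-1}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PModel}]
We first solve the linear problem. Choose a smooth function $a>0$ that equals $32^{-2}$ on $[-1,1]$ and $1$ outside $(-2,2)$, with $\int_{-2}^2a=4$. For $\sigma\in[0,1]$, set
$$J_\sigma=(1-\sigma+\sigma a)^{-1/2},\qquad k_\sigma=-\ddot J_\sigma/J_\sigma.$$
The function $k_\sigma$ is supported in $1\leq|t|\leq2$, and $k_0=0$. The equation $\ddot y+k_\sigma y=0$ has the solutions $J_\sigma(t)$ and $J_\sigma(t)\big(-2+\int_{-2}^tJ_\sigma^{-2}\big)$. They are equal to $1$ and $t$ for $t\leq-2$, and also for $t\geq2$.

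In the variables $z$, this equation is the Hamiltonian system of
$$Q_\sigma(t,z)=\tfrac12k_\sigma(t)|Y+tP|^2.$$
Its linear flow $A_\sigma(t)$, started at $t=-2$, is therefore the identity for $|t|\geq2$. It is constant for $|t|\leq1$, and there $A_1(t)(Y,0)=(32\,Y,0)$. The Hessian of $Q_\sigma$ annihilates the vertical vectors.

We now cut this flow off, using small steps on nested balls as in the isotopic Franks lemma of Gourmelon \cite{Gourmelon}. For $1\leq i\leq m$, set $\sigma_i=\lambda i/m$, with $\sigma_0=0$. The matrix $A_{\sigma_{i-1}}(t)^{-1}A_{\sigma_i}(t)$ is $O(1/m)$-close to the identity in the $C^3$ norm in $(\lambda,t)$. Its logarithm is the Hamiltonian matrix of a quadratic form $q_i(\lambda,t,\cdot)$ whose coefficients are $O(1/m)$ in the same norm. This form vanishes if $\lambda=0$ or $|t|\geq2$, and it does not depend on $t\in[-1,1]$.

Let $D_i$ be the ball of radius $4^{1-i}$ centered at $0$. Let $\beta$ be a smooth function that is supported in the interior of $D_1$ and equals $1$ for $|z|\leq1/2$. For fixed $(\lambda,t)$, let $(\psi_i^s)$ be the flow of the autonomous Hamiltonian $\beta(4^{i-1}z)q_i(\lambda,t,z)$, and set $\Theta^i=\psi_i^1$. This map is supported in $D_i$. For large $m$, the orbits of $\psi_i^s$ that start in $D_{i+1}$ stay in $\frac12D_i$ for $|s|\leq1$. Hence $\Theta^i=A_{\sigma_{i-1}}^{-1}A_{\sigma_i}$ on $D_{i+1}$, and by induction
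\begin{equation}\label{ENested}
\Theta^1\circ\dots\circ\Theta^i=A_{\sigma_i}\quad\text{on }D_{i+1}.
\end{equation}
We set $\Theta_{\lambda,t}=\Theta^1\circ\dots\circ\Theta^m$. Then (2) and (3) hold.

The isotopy $t\mapsto\Theta^i$ is generated by the Hamiltonian
$$L_i=\int_0^1\big(\beta(4^{i-1}\cdot)\,\partial_tq_i\big)\circ\psi_i^{-s}\,ds.$$
This function is supported in $D_i$ and is a quadratic form on $D_{i+1}$. It is obtained from a function of $C^2$ norm $O(1/m)$ by the rescaling $L\mapsto\rho^2L(\cdot/\rho)$ in the variable $z$, with $\rho=4^{1-i}\leq 1$. So its $C^2$ norm in $(\lambda,t,z)$ is $O(1/m)$, uniformly in $i$. By the composition formula for Hamiltonian isotopies and \eqref{ENested}, the isotopy $t\mapsto\Theta_{\lambda,t}$ is generated by
$$K=\sum_{i=1}^mL_i\circ(\Theta^1\circ\dots\circ\Theta^{i-1})^{-1}=\sum_{i=1}^mL_i\circ A_{\sigma_{i-1}}^{-1}.$$
This gives (1).

The $i$-th term vanishes outside $A_{\sigma_{i-1}}(D_i)$ and equals $Q_{\sigma_i}-Q_{\sigma_{i-1}}$ on $A_{\sigma_{i-1}}(D_{i+1})$. In both regions its Hessian annihilates the vertical vectors. The matrices $A_\sigma(t)^{\pm1}$ are uniformly bounded, so a given $z$ belongs to $A_{\sigma_{i-1}}(D_i\setminus D_{i+1})$ for a number of indices $i$ that is bounded independently of $m$. Each of these terms contributes $O(1/m)$, which proves (4).
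\end{proof}

\section{Perturbation of a flat Hamiltonian above a thin box}\label{SBox}

Let $h$, $c_0$ and $\nu$ be as in Theorem \ref{ThMain}, and set $e_0=h(c_0)$. In this section and the next one, constants depend only on $h$ and $c_0$.

We choose linear coordinates $(t,y)\in\R\times\R^{d-1}$ on $\R^d$ as follows. The forms $dy_i$ vanish on $\nu$ and are orthonormal for $D^2h(c_0)$. The form $dt$ is orthogonal to them for $D^2h(c_0)$, and $dt(\nu)=1$. Writing $p=c_0+\eta\,dt+P\cdot dy$, we get
$$h(\eta,P)=e_0+\eta+b\,\eta^2+\tfrac12|P|^2+O\big(|\eta|^3+|P|^3\big)$$
for some constant $b$. Near $c_0$, the level $\{h=e\}$ is therefore a graph $\{\eta=-h_e(P)\}$, and the smooth map $u(P,e)=\nabla h_e(P)$ satisfies
\begin{equation}\label{Eu}
u(P,e)=P+O\big(|P|^2+|e-e_0|^2\big).
\end{equation}

Given $T$ large and $w$ small, we set $r=w/T$ and consider the box
$$B=\{|t|\leq3T,\ |y|\leq7w\},$$
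which we assume to be embedded in $\T^d$. We also take a smooth non-decreasing function $\tau:\R\to\R$ such that
\begin{equation}\label{EClock}
|\tau'|+|\tau''|+|\tau'''|\leq C_0,\qquad|\tau(t)-t|\leq\theta T,
\end{equation}
where $\theta\leq1/2$ and $C_0$ is a universal constant. The function $\tau$ will allow us to switch the perturbation off on prescribed slices of $B$.

\begin{prop}\label{PBox}
For $m$ and $T$ large and $w$ small, there are a smooth function $f$ on $T^*\T^d$ and, for every $e$, a diffeomorphism $\Phi:\{H_0=e\}\to\{H_0+f=e\}$ with the following properties.
\begin{enumerate}
\item $\|f\|_{C^2}\leq C\big(1/m+1/T+r^{1/3}+\theta\big)$. The support of $f$ is contained in $\{|p-c_0|\leq Cr^{2/3}\}$ and lies above the part of $B$ where $|t|\geq T/2$ and $t\in{\rm supp}\,\tau'$.
\item $\Phi^*\omega=\omega$. The map $\Phi$ is the identity outside a compact subset of $\pi^{-1}({\rm int}\,B)\cap\{|p-c_0|\leq Cr^{2/3}\}$, and it preserves the coordinate $t$ in $B$.
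\item For $e=e_0$, $|t|\leq T/2$ and $|y|\leq4^{-m}w$, we have $\Phi(t,y,c_0)=(t,32\,y,c_0)$.
\end{enumerate}
Moreover, $(f,\Phi)$ is joined to $(0,{\rm id})$ by a smooth path of pairs that satisfy {\rm(1)} and {\rm(2)}.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PBox}]
Let $\chi:\R\to[0,1]$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. We set $Y=y-t\,u(P,e)$ and
$$F(t,y,P,e)=r^2\tau'(t)\,K(\Xi),\qquad\Xi=\Big(\chi\Big(\frac{e-e_0}{r^{2/3}}\Big),\ \frac{\tau(t)}T,\ \frac Yw,\ \frac Pr\Big).$$
On the support of $F$, we have $T/2\leq|t|\leq5T/2$, $|Y|\leq w$, $|P|\leq r$ and $|e-e_0|\leq r^{2/3}$. By \eqref{Eu}, it follows that
$$|u|\leq2r,\qquad|\partial_Pu-I|+|\partial_eu|\leq Cr^{2/3},\qquad|y|\leq6w.$$
Using $w=rT$ and \eqref{EClock}, we find
\begin{gather*}
r|\partial_t\Xi|+r|\partial_y\Xi|\leq C/T,\qquad r|\partial_e\Xi|\leq Cr^{1/3},\qquad r^2|D^2\Xi|\leq Cr^{2/3},\\
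r\,\partial_P\Xi=\Big(0,0,-\frac{\tau(t)}TI,I\Big)+O\big(\theta+r^{2/3}\big).
\end{gather*}
Hence $|F|+|DF|\leq Cr$ and
$$D^2F=\tau'\,D^2K(rD\Xi,rD\Xi)+O(r^{2/3}).$$
All the entries of the first term contain a small factor, except those of $\partial^2_{PP}F$. For these we use point (4) of Proposition \ref{PModel}, at the time $\tau(t)/T$. We obtain
\begin{equation}\label{EF}
\|F\|_{C^2}\leq C\big(1/m+1/T+r^{1/3}+\theta\big).
\end{equation}

Above $B$ and for $p$ in a fixed small neighborhood of $c_0$, we define $H_0+f$ as the unique solution $e$ of
$$e=h\big(\eta+F(t,y,P,e),P\big).$$
The right-hand side is a contraction in $e$. The implicit function theorem shows that $f$ is smooth and that $\|f\|_{C^2}\leq C\|F\|_{C^2}$. Moreover, $f$ vanishes wherever $F(t,y,P,H_0)=0$. So $f$ extends by zero to $T^*\T^d$, and (1) follows from \eqref{EF}.

Fix $e$. Near $c_0$, the new level is $\{\eta=-h_e(P)-F\}$, and $(t,Y,P)$ are coordinates on both the old and the new level. In these coordinates, $\omega$ restricts to $dY\wedge dP$ on the old level and to $dY\wedge dP-dt\wedge dF$ on the new one. Let $\widetilde\Theta_t$ be the Hamiltonian flow of $F$ in the variables $(Y,P)$, started at $t=-3T$. In the variables $(Y/w,P/r)$ it is $\Theta_{\lambda,\tau(t)/T}$, where $\lambda$ is the first component of $\Xi$. We set
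$$\Phi(t,Y,P)=\big(t,\widetilde\Theta_t(Y,P)\big).$$
This map preserves $dY\wedge dP$ on each slice $\{t={\rm const}\}$, and it sends $\partial_t$ to the kernel of $dY\wedge dP-dt\wedge dF$. Hence $\Phi^*\omega=\omega$. By Proposition \ref{PModel}, it is the identity unless $|t|\leq5T/2$, $|Y|\leq w$, $|P|\leq r$ and $|e-e_0|\leq r^{2/3}$. So it extends by the identity, and (2) holds.

Point (3) follows from point (3) of Proposition \ref{PModel}, because $u(0,e_0)=0$. The path is obtained by replacing $\chi$ with $\sigma\chi$, for $\sigma\in[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}\label{SMain}

We apply Proposition \ref{PBox} to a sequence of longer and thinner boxes around a single orbit. There are three steps.
\begin{itemize}
\item We arrange that each perturbation vanishes above all the previous boxes (Lemma \ref{LClock}). The $C^2$ norms then do not add up.
\item We prove that no conjugate points appear (Proposition \ref{PGraphs}).
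\item We show that a fixed disc is contracted by a factor $32$ at each step, and that it wanders in the limit (Proposition \ref{PWander}).
\end{itemize}

Fix $m$ and $T$ large, and then $w$ so small that $\kappa=Tw$ is small. For $j\geq1$, set
$$T_j=8^jT,\qquad w_j=16^{-j}w,\qquad r_j=w_j/T_j,\qquad m_j=m+\lfloor j/2\rfloor,$$
and $B_j=\{|t|\leq3T_j,\ |y|\leq7w_j\}$.

Denote by $(t_k,y_k)$ the coordinates of $k\in\Z^d$. There is $\gamma>0$ such that
$$\forall k\in\Z^d\setminus\{0\},\qquad|y_k|\,(1+|t_k|)\geq\gamma.$$
Indeed, $|k_1\nu_2-k_2\nu_1|\leq C|y_k|$, and Liouville's inequality for quadratic irrationals applies if $(k_1,k_2)\neq0$. If $k_1=k_2=0$, then $|y_k|\geq|k|/C$ because $\nu_1\neq0$.

Set $R_i=\{k\in\Z^d;\ |y_k|\leq14w_i\}$ and $s_i=\gamma/(30w_i)$. For $w$ small, we deduce that $|t_k-t_{k'}|\geq s_i$ whenever $k\neq k'$ belong to $R_i$. We also have
$$T_i/s_i=30\kappa\,2^{-i}/\gamma\leq1/8.$$
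In particular, every box $B_i$ is embedded in $\T^d$.

\begin{lemma}\label{LClock}
For every $j$, there is a function $\tau_j$ that satisfies \eqref{EClock} with $T_j$ in place of $T$ and with $\theta_j=C(\kappa^{1/2}8^{-j/4}+1/T_j)$, and that has the following property. The part of $B_j$ where $|t|\geq T_j/2$ and $t\in{\rm supp}\,\tau_j'$ is disjoint, in $\T^d$, from $B_1\cup\dots\cup B_{j-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LClock}]
Suppose that $(t,y)\in B_j\cap(B_i+k)$, with $i<j$ and $|t|\geq T_j/2$. Then $k\in R_i$ and $|t-t_k|\leq3T_i$. As $T_j/2>3T_i$, we have $k\neq0$, and so $s_i\leq|t_k|\leq4T_j$.

Call an index $i<j$ {\sl active} if $s_i\leq4T_j$. An active index satisfies $16^i\leq C\kappa\,8^j$, and therefore
$$T_i=(16^i)^{3/4}\,T\leq C\kappa^{3/4}8^{-j/4}T_j.$$
Let $Z$ be the union of the intervals $[t_k-4T_i,t_k+4T_i]$, for $i$ active and $k\in R_i$. The intersection of $Z$ with an interval of length $L$ has measure at most
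$$\sum_{i\ {\rm active}}8T_i\,(2+L/s_i)\leq C\kappa^{3/4}8^{-j/4}T_j+C\kappa L.$$
For $L=\kappa^{1/2}8^{-j/4}T_j$ and $\kappa$ small, this is at most $L/2$.

On each interval $[nL,(n+1)L)$, $n\in\Z$, let $\psi$ be the constant multiple of the indicator function of $\R\setminus Z$ that has mean $1$. Then $0\leq\psi\leq2$. Define $\tau_j$ by $\tau_j(0)=0$ and $\tau_j'=\psi*\beta_0$, where $\beta_0$ is a fixed smooth probability density supported in $[-1,1]$. The first three derivatives of $\tau_j$ are bounded by a universal constant, and $|\tau_j(t)-t|\leq C(L+1)$. Finally, $\tau_j'$ vanishes near $[t_k-3T_i,t_k+3T_i]$ when $i$ is active and $k\in R_i$.
\end{proof}

Let $(f_j,\Phi_j)$ be given by Proposition \ref{PBox} for the data $(m_j,T_j,w_j,\tau_j)$. We set
$$H_j=H_0+f_1+\dots+f_j,\qquad H=H_0+\sum_{j\geq1}f_j.$$
By Lemma \ref{LClock}, the $f_j$ have pairwise disjoint supports. Their $C^2$ norms tend to $0$, and the supremum of these norms is as small as we wish. Hence the series converges in the $C^2$ norm, and $H$ and the $H_j$ are Tonelli. The support of $f_j$ is contained in $\{|p-c_0|\leq Cr_j^{2/3}\}$. This proves point (1) of Theorem \ref{ThMain}.

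For each $e$, we define by induction diffeomorphisms
$$\Psi_j:\{H_0=e\}\to\{H_j=e\},\qquad\Psi_0={\rm id},$$
that preserve $\omega$ and are the identity outside a compact set lying above ${\rm int}\,B_1\cup\dots\cup{\rm int}\,B_j$. Suppose that $\Psi_{j-1}$ is defined. Above a neighborhood of $B_1\cup\dots\cup B_{j-1}$ we have $f_j=0$, and above the complement of these boxes we have $H_j=H_0+f_j$. So we get a diffeomorphism
$$\Psi_{j-1}':\{H_0+f_j=e\}\to\{H_j=e\}$$
by taking $\Psi_{j-1}$ above these boxes and the identity elsewhere. We set $\Psi_j=\Psi_{j-1}'\circ\Phi_j$.

\begin{prop}\label{PGraphs}
For all $j$ and $c$, the torus $\cG_{j,c}=\Psi_j(\T^d\times\{c\})$ is a Lagrangian graph that is invariant by the flow of $H_j$. The Hamiltonian $H$ has no conjugate points.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PGraphs}]
This torus is Lagrangian and is contained in a level of $H_j$, so it is invariant. Assume that $\cG_{j-1,c}$ is a graph. The path in Proposition \ref{PBox} gives a smooth path of Lagrangian tori from $\cG_{j-1,c}$ to $\cG_{j,c}$, which are invariant for a path of Tonelli Hamiltonians. Consider the set of parameters for which the torus is transverse to the vertical. For these parameters the torus is a graph, since its projection is a covering of degree one. This set is open, and it is closed by (R3). So $\cG_{j,c}$ is a graph.

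Let $z\in T^*\T^d$. For each $j$, one of the graphs $\cG_{j,c}$ contains $z$. These graphs stay in a compact set, because they have bounded energy, and they are uniformly Lipschitz by (R3). A subsequence converges to a Lipschitz Lagrangian graph through $z$. It is invariant by the flow of $H$, because $H_j\to H$ in the $C^2$ norm. We conclude by (R1).
\end{proof}

Let $\cG$ be the limit of a subsequence of $(\cG_{j,c_0})_j$. By (R2), it is a leaf of the foliation of $H$. Set $\delta=4^{-m}w$.

\begin{prop}\label{PWander}
There is a continuous injective map $\iota:\R\times\{|y|<\delta\}\to\cG$ such that each curve $t\mapsto\iota(t,y)$ is an orbit of $H$, up to a change of time with derivative in $[1/2,2]$. In the universal cover, these orbits stay at bounded distance from $\R\nu$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PWander}]
For $j\geq 0$, $|t|\leq T_{j+1}/2$ and $|y|<\delta$, set
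$$\iota_j(t,y)=\Psi_j\big(t,32^{-j-1}y,c_0\big)\in\cG_{j,c_0}.$$
Observe that $32^{-j-1}\delta=4^{-m}2^{-j-1}w_{j+1}\leq4^{-m_{j+1}}w_{j+1}$. In particular, the points $(t,32^{-j-1}y)$ belong to the embedded box $B_{j+1}$, and $\iota_j$ is injective. Point (3) of Proposition \ref{PBox} shows that, on the domain of $\iota_j$,
$$\iota_{j+1}(t,y)=\Psi_j'\circ\Phi_{j+1}\big(t,32^{-j-2}y,c_0\big)=\Psi_j'\big(t,32^{-j-1}y,c_0\big)=\iota_j(t,y).$$
So the maps $\iota_j$ are the restrictions of a single smooth injective map $\iota$ defined on $\R\times\{|y|<\delta\}$. Each value of $\iota$ belongs to $\cG_{j,c_0}$ for all large $j$, hence to $\cG$.

The lines $t\mapsto(t,y,c_0)$ are characteristics of $\{H_0=e_0\}$, and $\Psi_j$ preserves $\omega$. So $\partial_t\iota(t,y)$ is collinear to $X_{H_j}$ for all large $j$, and hence to $X_H$.

The lift of $\Phi_i$ to the universal cover preserves $t$ and changes $y$ by at most $14w_i$. So the lift of $\iota(t,y)$ has first coordinate $t$, and its $y$ coordinate is bounded by $\delta+14\sum w_i$. Finally, $|p-c_0|\leq Cr_1^{2/3}$ on $\cG$, so that $\dot t=\partial_\eta H\in[1/2,2]$ along the flow.
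\end{proof}

By invariance of domain, $W=\iota\big((-1,1)\times\{|y|<\delta\}\big)$ is open in $\cG$. As $\iota$ is injective, we have $\varphi_s(W)\cap W=\emptyset$ for $|s|\geq4$. This completes the proof of Theorem \ref{ThMain}.\qed

\begin{rk}\label{RkReg}\rm
Our bound for $\partial^2_{pp}f_j$ is of order $1/j$, while $r_j$ decreases geometrically. So the construction gives no H\"older estimate on the second derivatives of $H$.
\end{rk}

\section{Twist maps and Finsler metrics}\label{SCor}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Apply Theorem \ref{ThMain} with $h(p)=\frac12|p|^2$ and $\varepsilon$ small. We choose $c_0=\nu$ of norm one, with $\nu_1>0$ and with rationally independent components.

(1) Take $d=2$ and consider the section $\{H=\frac12,\ x_1=0,\ p_1>0\}$, with coordinates $(x_2,p_2)\in\T\times(-1,1)$. The return map is $C^1$ and exact symplectic. It is $C^1$-close to
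$$(x_2,p_2)\mapsto\Big(x_2+\frac{p_2}{\sqrt{1-p_2^2}},\ p_2\Big),$$
and it is equal to this map outside a thin annulus. So it has the twist property. Away from the thin annulus, we replace $p_2/\sqrt{1-p_2^2}$ by a function that makes it an increasing diffeomorphism of $\R$. This gives a twist map of $\T\times\R$.

The traces of the leaves of $H$ and the horizontal circles outside the thin annulus form a continuous foliation by invariant graphs. By point (3) of Theorem \ref{ThMain}, the trace of $\cG$ has rotation number $\nu_2/\nu_1$ and contains a wandering interval.

(2) Write $H=H_0+f$ and set $\widehat H(x,p)=H_0(p)+f(x,p)+f(x,-p)$. The horizontal tori outside $\{|p-c_0|<\varepsilon\}$ are leaves of $H$, so this region is a union of leaves. By symmetry, every point lies on a Lipschitz Lagrangian graph that is invariant for $\widehat H$.

The level $\{\widehat H=\frac12\}$ is the unit cotangent bundle of a reversible $C^2$ Finsler metric that is $C^2$-close to the Euclidean one. The geodesic flow is a time change of the flow of $\widehat H$. The invariant graphs contained in this level calibrate the geodesics, so all the geodesics are minimizing in the universal cover and there are no conjugate points. A geodesic issued from $W$ has direction $\nu$. It is not recurrent, and it is not dense because $\cG$ is a graph and the geodesic eventually avoids $\pi(W)$. On the other hand, all the geodesics of a flat Finsler torus are recurrent.
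\end{proof}

\section{Proof of Theorem \ref{ThReg}}\label{SReg}

The proof has three steps.
\begin{itemize}
\item We change the vertical foliation so that the twist becomes almost constant along a given leaf (Proposition \ref{PNormal}).
\item We apply an integral identity (Lemma \ref{LPestov}) to the high frequencies of the foliation in the variable $c$, and deduce that they decay quickly (Proposition \ref{PDecay}).
\item The first integrals are then regular along the fibers, and the twist gives regularity in the other directions.
\end{itemize}
We use the coordinates $(x,c)$ on $\mathcal U$. We write $\nabla$ for the derivative in $x$ at fixed $c$, and $\partial$ for the derivative in $c$ at fixed $x$. We set
$$M=\partial p,\qquad g=M^{\top}H_{pp}M,\qquad X=H_p\cdot\nabla.$$
Thus $X$ is the derivative along the flow. The Hamiltonian is constant on each leaf, and we write $H\big(x,p(x,c)\big)=\overline H(c)$.

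\subsection{A normalization of the twist}
For $\xi\in\R^d$, let $E(\xi)$ be the Hamiltonian vector field of the $C^1$ first integral $\xi\cdot c$. It is continuous, tangent to the leaves and invariant by the flow, and $D\pi\,E(\xi)=M^{-\top}\xi$. Let $V(\xi)=(0,M\xi)$ be the vertical vector such that $dc\big(V(\xi)\big)=\xi$. Then
\begin{equation}\label{ECocycle}
D\varphi_s\,V(\xi)=V(\xi)+E(\Gamma_s\xi),\qquad\Gamma_s=\int_0^sg\circ\varphi_\sigma\,d\sigma.
\end{equation}
Indeed, the first equality defines a continuous additive cocycle $\Gamma_s$. Its derivative at $s=0$ is $g$, because $D\pi\,D\varphi_sV(\xi)=sH_{pp}M\xi+o(s)$. In particular, the frame $(E,V)$ is continuously differentiable along the flow.

\begin{prop}\label{PNormal}
For each leaf $\cG_{c_0}$, there is a constant positive definite matrix $\overline g$ with the following property. For every $\epsilon>0$, there are smooth symplectic coordinates near $\cG_{c_0}$, with values in $T^*\T^d$, in which the nearby leaves are $C^1$ graphs with class $c+{\rm const}$, and in which $|g-\overline g|\leq\epsilon$ on $\cG_{c_0}$.
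\end{prop}

\begin{proof}[Proof of Proposition \ref{PNormal}]
Let $\mu$ be an invariant probability measure on $\cG_{c_0}$. As in \cite{EG}, we expand $H\big(x,p(x,c)\big)$ at $p(x,c_0)$ and integrate. The $\mu$-integral of a closed form evaluated on the velocity depends only on the class of this form, so
$$\overline H(c)-\overline H(c_0)=\Big(\int H_p\,d\mu\Big)\cdot(c-c_0)+\frac12\int g(c-c_0,c-c_0)\,d\mu+o\big(|c-c_0|^2\big).$$
Hence $\overline g=\int g\,d\mu$ does not depend on $\mu$, and $\Gamma_T/T$ converges to $\overline g$ uniformly on $\cG_{c_0}$. For $T$ large, the symmetric matrix
$$S=-\int_0^T(1-s/T)\,(g\circ\varphi_s-\overline g)\,ds$$
satisfies $g-XS=\Gamma_T/T$, which is close to $\overline g$.

Consider the Lagrangian planes $\Pi(x)=\{V(\xi)+E(S\xi);\ \xi\in\R^d\}$ along $\cG_{c_0}$. They are transverse to the leaf, continuous in $x$, and continuously differentiable along the projected flow, which is generated by a $C^1$ vector field. We mollify $\Pi$ and project it onto the Lagrangian Grassmannian. By the Friedrichs lemma, we obtain a smooth field $\Pi_1$ such that $\Pi_1-\Pi$ and $X\Pi_1-X\Pi$ are uniformly small.

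Next, let $p_1$ be a smooth closed form that is $C^1$-close to $p(\cdot,c_0)$. The affine planes $\big(x,p_1(x)\big)+\Pi_1(x)$ define a smooth Lagrangian fibration $\pi_1$ of a neighborhood of $\cG_{c_0}$ that does not depend on $p_1$. When $p_1$ tends to $p(\cdot,c_0)$ in the $C^1$ norm, the restriction of $\pi_1$ to the leaf tends to $\pi$ in the $C^1$ norm. So, along the leaf, the tangent spaces $\Pi_1\circ\pi_1$ to the fibers are spanned by vectors $V(\xi)+E(S_1\xi)$, where $XS_1$ is close to $XS$.

This fibration and its Lagrangian section ${\rm graph}(p_1)$ define a smooth local symplectomorphism to $T^*\T^d$ that sends fibers to fibers \cite{Weinstein}. It is injective near $\cG_{c_0}$, because this leaf is a section of $\pi_1$. Differences of classes are symplectic areas, so they are unchanged. Comparing \eqref{ECocycle} in the two systems of coordinates, we see that the new matrix $g$ is $g-XS_1$.
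\end{proof}

\subsection{An integral identity}
The following lemma is a version of the Pestov identity \cite{PS}. We denote the Liouville measure by $d\mu=|\det M|\,dx\,dc$.

\begin{lemma}\label{LPestov}
Assume that $G$ and $\nabla G$ are $C^1$ and compactly supported, and set $a=M^{-1}\nabla G$. Then
$$\int g(a,a)\,d\mu=2\int a\cdot\partial(XG)\,d\mu.$$
Moreover, $\int a\cdot b(c)\,d\mu=0$ for every continuous map $b$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LPestov}]
We have $\xi\cdot a=E(\xi)G$, and $E(\xi)$ is invariant. So $Xa=M^{-1}\nabla(XG)$. As $\partial(H_p)=H_{pp}M$, we also have $X(\partial G)=\partial(XG)-ga$. Hence
$$X(a\cdot\partial G)=M^{-1}\nabla(XG)\cdot\partial G+a\cdot\partial(XG)-g(a,a).$$
The left-hand side has zero integral. The first two terms on the right differ by the Poisson bracket of the $C^1$ functions $XG$ and $G$, which has zero integral too. This proves the first identity. For smooth $b$, the function $a\cdot b(c)$ is the sum of the Poisson brackets of $Gb_i(c)$ and $c_i$. The second identity follows by density.
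\end{proof}

\subsection{Estimates in the fibers}
Fix a leaf and an even integer $m\geq4$. From now on, $C$ depends only on $d$ and $m$, and $\epsilon$ is small in terms of $d$ and $m$. We denote by $B_\rho$ the ball of radius $\rho$ in the space of parameters $c$.

We apply Proposition \ref{PNormal} and make an affine change of the parameter $c$, so that the leaf is $\{c=0\}$ and $\overline g=I$. We then dilate $c$ by a large factor and multiply $H$ by the square of this factor. Setting $M_0=M(\cdot,0)$, we define $\xi$, $q$ and $\cH$ by
$$p(x,c)=p(x,0)+M_0(x)\,\xi(x,c),\qquad\xi=c+q,\qquad\cH(\xi)=H\big(x,p(x,0)+M_0(x)\xi\big).$$
As $M$ is continuous and $H$ is smooth, we may assume that, for every $x$,
\begin{equation}\label{ESmall}
\|q\|_{C^1(B_3)}\leq\epsilon,\qquad\|D^2\cH-I\|_{C^m(B_4)}\leq\epsilon.
\end{equation}
We write $D\cH(\xi)=D\cH(0)+\xi+\cE(\xi)$, so that $\|\cE\|_{C^{m+1}}\leq C\epsilon$.

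Let $\phi$ be the Schwartz function with $\widehat\phi(\zeta)=e^{-|\zeta|^m}$. It is even, it has integral $1$, and its moments of orders $1$ to $m-1$ vanish. For small $\ell>0$, set
$$\phi_\ell=\ell^{-d}\phi(\cdot/\ell),\qquad q_1=\phi_\ell*q,\qquad Q=q-q_1,\qquad\delta=(\log\ell)^{-2}.$$
Convolutions are taken in $c$, after multiplication by a fixed cutoff that equals $1$ on $B_2$ and is supported in $B_3$. On $B_{3/2}$, this cutoff affects the formulas below by $O(\ell^\infty)$. So does the restriction of a convolution to distances less than $\delta/2$. We omit such terms. The constants in the notation $O(\cdot)$ may depend on everything except $\ell$, $x$ and the radius $\rho\in[1/2,1]$ used below.

\begin{prop}\label{PDecay}
We have $\|Q\|_{L^2(\T^d\times B_{1/2})}=O(\ell^{m/2-1})$.
\end{prop}

We first work with a fixed $x$, and write $\|\cdot\|_\rho$ for the norm of $L^2(B_\rho)$. For a function with a given decomposition $f=f_1+f_2$, set
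$$[f]_n=\|f_2\|_{\rho+2\delta}+\ell^n\|f_1\|_{H^n(B_{\rho+2\delta})}.$$
We use the decomposition $q=q_1+Q$. For a function of $\xi$, the first part is obtained by replacing $\xi$ with $c+q_1$. The Moser inequality for compositions gives
$$[\cE(\xi)]_n\leq C\epsilon\big([q]_n+\ell^n\big)\qquad\text{for }n\leq m.$$
We need the following commutator estimate, of Kato-Ponce type \cite{KP}.

\begin{lemma}\label{LComm}
Let $2\leq n\leq m$, and let $k$ be a fixed Schwartz kernel whose moments of orders $1$ to $n-1$ vanish. Let $f$ and $v$ be among the functions just described, or sums of them. Assume that $A_f$ bounds the $C^1$ norms of $f$ and $f_1$, and that $A_v$ bounds those of $v$ and $v_1$. For $0<\sigma\leq\ell$, the function
$$\mathcal B(c)=\int k(h)\big(f(c+\sigma h)-f(c)\big)\,\partial v(c+\sigma h)\,dh$$
satisfies $\|\mathcal B\|_{\rho+\delta}\leq C\big(A_f[v]_n+A_v[f]_n\big)$.
\end{lemma}

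\begin{proof}[Proof of Lemma \ref{LComm}]
The pair $(f_2,v)$ contributes at most $CA_v\|f_2\|_{\rho+2\delta}$. After an integration by parts in $h$, the pair $(f_1,v_2)$ contributes at most $CA_f\|v_2\|_{\rho+2\delta}$.

For the pair $(f_1,v_1)$, expand $\partial v_1(c+\sigma h)$ at $c$ to order $n-2$. The remainder contributes at most $CA_f\sigma^n\|v_1\|_{H^n}$. In the term of order $j\leq n-2$, expand $f_1(c+\sigma h)-f_1(c)$ to order $n-j-1$. The polynomial terms have degrees between $1$ and $n-1$ in $h$, so they integrate to zero. What remains is bounded by averages of
$$\sigma^n\,|\partial^{j+1}v_1(c)|\,|\partial^{n-j}f_1(c+s\sigma h)|,\qquad s\in[0,1].$$
We conclude by the H\"older and Gagliardo-Nirenberg inequalities, applied to $\partial f_1$ and $\partial v_1$ in $L^\infty\cap H^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PDecay}]
Set $\cK=[q]_m+\ell^m$ and $\cL=\ell\,[q]_{m-1}+\ell^m$.

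The function $\ell^m(-\Delta)^{m/2}q_1$ is obtained from $Q$ by the Fourier multiplier $|\zeta|^m/(e^{|\zeta|^m}-1)$, where $\zeta$ is $\ell$ times the frequency. This multiplier is a Schwartz function. The interior elliptic estimate, between two balls whose radii differ by $\delta$, then gives
\begin{equation}\label{EK}
\cK\leq C\|Q\|_{\rho+4\delta}+O(\ell^{m-1}).
\end{equation}
Interpolating $H^{m-1}$ between $L^2$ and $H^m$, we get $\cL\leq C(\ell^{1/2}\cK+\ell^{m/2})$. For small $\ell$, it follows that
\begin{equation}\label{EL}
\delta^{-m}\cL\leq\epsilon\cK+O(\ell^{m/2-1}).
\end{equation}

\smallskip\noindent{\sl The test function.}
Let $u(x,c)$ be the primitive of the exact part of $p(\cdot,c)$ that vanishes at $x=0$, and set $G_1=u-\phi_\ell*u$. Both $G_1$ and $\nabla G_1$ are $C^1$. The class of $p(\cdot,c)$ is affine in $c$, and $\phi_\ell$ reproduces affine functions. So $\nabla G_1=M_0Q$ and $XG_1=D\cH(\xi)\cdot Q$.

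Write $\xi=\xi(c)$ and $\xi'=\xi(c+\ell h)$. As $\cH(\xi)=\overline H(c)$, we obtain
$$XG_1=\overline H-\phi_\ell*\overline H+N,\qquad N(c)=\int\phi(h)\big(\cH(\xi')-\cH(\xi)-D\cH(\xi)\cdot(\xi'-\xi)\big)\,dh.$$
By the fundamental theorem of calculus,
$$N(c)=\ell\int_0^1\!\!\int\phi(h)\Big(D\cH\big(\xi(c+s\ell h)\big)-D\cH\big(\xi(c)\big)\Big)\cdot\partial\xi(c+s\ell h)\,h\ dh\,ds.$$
Lemma \ref{LComm}, with the kernels $h_i\phi(h)$ and $n=m-1$, shows that
\begin{equation}\label{EN}
\|N\|_{\rho+\delta}\leq C\cL.
\end{equation}

Differentiating the definition of $N$ gives
$$\partial N=\partial\xi^{\top}D^2\cH(\xi)\,Q+\int\phi(h)\,\partial\xi(c+\ell h)^{\top}\big(D\cH(\xi')-D\cH(\xi)\big)\,dh.$$
In the integral, we substitute $\partial\xi=I+\partial q$ and $D\cH(\xi)=D\cH(0)+c+f$, where $f=q+\cE(\xi)$. We find
$$\partial N=\mathcal Tq+\big(\partial\xi^{\top}D^2\cH(\xi)-I\big)Q+\big(\phi_\ell*\cE(\xi)-\cE(\xi)\big)+\mathcal B.$$
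Here $\mathcal B$ is the expression of Lemma \ref{LComm} for the kernel $\phi$ and the pair $(f,q)$, and
$$\mathcal Tq=\ell\int\phi(h)\,\partial q(c+\ell h)^{\top}h\,dh.$$
The operator $\mathcal T$ is the Fourier multiplier $-m|\zeta|^{m-2}e^{-|\zeta|^m}\,\zeta\otimes\zeta$. This matrix is {\sl non-positive}, and it vanishes to order $m$ at $0$. We now use \eqref{ESmall} and Lemma \ref{LComm} with $n=m$; the choice $v=c$ in that lemma bounds $\mathcal Tq$ and $\phi_\ell*\cE(\xi)-\cE(\xi)$. We obtain
\begin{equation}\label{EdN}
\|\mathcal Tq\|_{\rho+\delta}\leq C\cK,\qquad\|\partial N-\mathcal Tq\|_{\rho+\delta}\leq C\epsilon\cK.
\end{equation}

\smallskip\noindent{\sl Localization.}
Let $\chi(c)\in[0,1]$ be equal to $1$ on $B_\rho$ and supported in $B_{\rho+\delta/2}$, with $|\partial^j\chi|\leq C\delta^{-j}$ for $j\leq m$. The commutators of $\chi$ with $\phi_\ell*$ and with $\mathcal T$, applied to $q$, have the form
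$$\int k(h)\big(\chi(c+\ell h)-\chi(c)\big)\,q(c+\ell h)\,dh,$$
where the moments of $k$ of orders $1$ to $m-1$ vanish. Their $L^2$ norms are at most $C\delta^{-m}\cL$. Indeed, $Q$ contributes at most $C(\ell/\delta)\|Q\|_{\rho+2\delta}$, and the Taylor expansions of Lemma \ref{LComm} bound the contribution of $q_1$ by $C(\ell/\delta)^m\|q_1\|_{H^{m-1}}$.

Since $1-\widehat\phi\geq0$, Plancherel's formula gives
$$\int\big(\chi q-\phi_\ell*(\chi q)\big)\cdot\mathcal T(\chi q)\,dc\leq0.$$
Together with \eqref{EL}, this yields
\begin{equation}\label{ESign}
\int\chi^2\,Q\cdot\mathcal Tq\,dc\leq C\epsilon\cK^2+O(\ell^{m-2}).
\end{equation}

\smallskip\noindent{\sl Conclusion.}
We apply Lemma \ref{LPestov} to $G=\chi G_1$. We have $a=\chi(\partial\xi)^{-1}Q$ and $d\mu=\det(\partial\xi)\,|\det M_0|\,dx\,dc$, and the matrices $g$ and $\partial\xi$ are $C\epsilon$-close to $I$. In $\partial(XG)$, the term $\partial\big(\chi(\overline H-\phi_\ell*\overline H)\big)$ depends only on $c$, so it does not contribute. The remaining terms are $N\partial\chi+\chi\partial N$.

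Set $I(\rho)=\int\|Q\|_\rho^2\,|\det M_0|\,dx$. Using \eqref{EL}, \eqref{EN}, \eqref{EdN} and \eqref{ESign}, and then \eqref{EK}, we get
$$I(\rho)\leq C\epsilon\int\cK^2\,|\det M_0|\,dx+O(\ell^{m-2})\leq C\epsilon\,I(\rho+4\delta)+O(\ell^{m-2}).$$
We choose $\epsilon$ so that the last constant $C\epsilon$ is at most $1/2$, and iterate this inequality $\lfloor1/(8\delta)\rfloor$ times, starting from $\rho=1/2$. As $I$ is bounded and $2^{-1/(8\delta)}=O(\ell^\infty)$, we obtain $I(1/2)=O(\ell^{m-2})$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ThReg}}
The function $p-\phi_\ell*p=M_0Q$ is Lipschitz in the $2d$ variables $(x,c)$, uniformly in $\ell$. By Proposition \ref{PDecay} and interpolation, it is $O(\ell^\gamma)$ uniformly on $\T^d\times B_{1/4}$, where $\gamma=(m/2-1)/(d+1)$. Summing the identities
$$\phi_{\ell/2}*p-\phi_\ell*p=\phi_{\ell/2}*(p-\phi_\ell*p)-\phi_\ell*(p-\phi_{\ell/2}*p)$$
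over dyadic values of $\ell$, we see that $p(x,\cdot)$ is $C^k$ on $B_{1/8}$ for every integer $k<\gamma$, with bounds that are uniform in $x$. So, near the leaf, the first integral $c$ is uniformly $C^k$ along the fibers of $\pi$. As $c\circ\varphi_s=c$, it is also uniformly $C^k$ along the fibers of $\pi\circ\varphi_s$.

Since $H_{pp}$ is positive definite near the leaf, $(\pi,\pi\circ\varphi_s)$ are smooth local coordinates for small $s>0$. In these coordinates, all the pure derivatives of $c$ of order at most $k$ are locally bounded. Hence $c\in H^k_{\rm loc}\subset C^{k-d-1}$ near the leaf.

The leaf and the integer $m$ are arbitrary, so $c$ is $C^\infty$ on $\mathcal U$. The diffeomorphism $(x,p)\mapsto(x,c)$ is then smooth, and so is its inverse.\qed

\begin{thebibliography}{99}

\bibitem{AABZ} M. Arcostanzo, M.-C. Arnaud, P. Bolle and M. Zavidovique, \emph{Tonelli Hamiltonians without conjugate points and $C^0$ integrability}, Math. Z. \textbf{280} (2015), 165--194.

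\bibitem{ASZ} M.-C. Arnaud, X. Su and M. Zavidovique, \emph{Integrability for conformally symplectic systems}, arXiv:2609.06039.

\bibitem{AX} M.-C. Arnaud and J. Xue, \emph{A $C^1$ Arnol'd-Liouville theorem}, arXiv:1612.08755.

\bibitem{AZ} M.-C. Arnaud and M. Zavidovique, \emph{On the transversal dependence of weak K.A.M. solutions for symplectic twist maps}, arXiv:1809.02372.

\bibitem{BC} D. Burago and D. Chen, \emph{Finsler perturbation with nondense geodesics with irrational directions}, arXiv:1902.10546.

\bibitem{BI} D. Burago and S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. \textbf{4} (1994), 259--269.

\bibitem{Chen} D. Chen, \emph{On total flexibility of local structures of Finsler tori without conjugate points}, arXiv:1310.7299.

\bibitem{CK} C. Croke and B. Kleiner, \emph{On tori without conjugate points}, Invent. Math. \textbf{120} (1995), 241--257.

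\bibitem{EG} L. C. Evans and D. Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 1--33.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, 2008.

\bibitem{Gourmelon} N. Gourmelon, \emph{A Franks' lemma that preserves invariant manifolds}, arXiv:0912.1121.

\bibitem{Heber} J. Heber, \emph{On the geodesic flow of tori without conjugate points}, Math. Z. \textbf{216} (1994), 209--216.

\bibitem{Herman} M. R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol. 1}, Ast\'erisque \textbf{103--104} (1983).

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{PS} L. N. Pestov and V. A. Sharafutdinov, \emph{Integral geometry of tensor fields on a manifold of negative curvature}, Siberian Math. J. \textbf{29} (1988), 427--441.

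\bibitem{Wang} L. Wang, \emph{Nondifferentiability on irrational invariant graphs of smooth area-preserving twist maps}, arXiv:2611.16294.

\bibitem{Weinstein} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\end{thebibliography}
\end{document}
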